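\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm,booktabs,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\ALG}{\textsc{StarSweep}}
\newcommand{\LP}{\operatorname{LP}}

\begin{document}
\title{Approximating TSP under a relaxed triangle inequality by removable stars}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Suppose the edge costs of a TSP instance satisfy
$c(u,w)\le\tau\,(c(u,v)+c(v,w))$ for a parameter $\tau\ge1$.
We show how to find, in deterministic polynomial time, a Hamiltonian cycle
whose cost is within a factor $\frac52\tau$ of the subtour LP. For large
$\tau$, the best previous ratio was the $4\tau$ obtained by Bender and Chekuri
in 1999. The same guarantee holds for Hamiltonian paths with prescribed ends.
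The main step is a weighted version of Fleischner's theorem on squares of
graphs. We prove it by correcting the parity of a tree within a system of
removable stars, a notion introduced by Gupta, Sohrabi, and Tun\c{c}el for
graphic TSP. A second algorithm has ratio $\frac38(2\tau^2+\tau+1)$, which is
below M\"omke's $\frac34(\tau^2+\tau)$. Together, the two algorithms improve
the approximation ratio for every $\tau>1$.
\end{abstract}

\maketitle

\section{Introduction}

How much harder does the Traveling Salesperson Problem (TSP) become when the
triangle inequality may fail by a factor $\tau$? For large $\tau$, the best
answer has been the $4\tau$-approximation of Bender and Chekuri~\cite{BC},
which dates from 1999. We lower the ratio to $5\tau/2$.

An instance of \emph{$\tau$-TSP} is a complete graph on a set $V$ of $n\ge3$
vertices, with symmetric nonnegative costs satisfying
\begin{equation}\label{eq:tau}
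 c(u,w)\le\tau\bigl(c(u,v)+c(v,w)\bigr)\qquad(u,v,w\in V).
\end{equation}
Here $\tau\ge1$ and $c(v,v)=0$. The task is to find a cheapest Hamiltonian
cycle. Metric TSP is the case $\tau=1$. For $\alpha\ge1$, the $\alpha$-th
power of a metric satisfies~\eqref{eq:tau} with $\tau=2^{\alpha-1}$. Our lower
bound is the subtour relaxation
\begin{equation}\label{eq:LP}
 \LP:=\min\bigl\{c(x):x\in[0,1]^E,\ \ x(\delta(v))=2\ (v\in V),\ \
 x(\delta(W))\ge2\ (\varnothing\ne W\subsetneq V)\bigr\}.
\end{equation}
We write $E$ for the edge set, $\delta(W)$ for the cut defined by $W$, and
$c(x):=\sum_e c_ex_e$. Costs of walks and multigraphs count edges with
multiplicity.

The problem was introduced by Andreae and Bandelt~\cite{AB}, who obtained the
ratio $(3\tau^2+\tau)/2$ by shortcutting a doubled spanning tree.
Andreae~\cite{And} refined this to $\tau^2+\tau$. B\"ockenhauer,
Hromkovi\v{c}, Klasing, Seibert, and Unger~\cite{BHKSU} adapted the algorithm
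of Christofides and Serdyukov and obtained $3\tau^2/2$. M\"omke~\cite{Mom}
reached $\frac34(\tau^2+\tau)$ by shortcutting an Eulerian multigraph of
maximum degree four. All these bounds are quadratic, because replacing three
consecutive edges by one requires two applications of~\eqref{eq:tau}.

To obtain a linear bound, Bender and Chekuri~\cite{BC} used Fleischner's
theorem~\cite{Fle} that the square of a $2$-connected graph is Hamiltonian.
They lose a factor $2$ in finding a cheap $2$-connected subgraph, another
factor $2$ in traversing it, and a factor $\tau$ in shortcutting. They also
showed that, for some fixed $\varepsilon>0$, a ratio of $1+\varepsilon\tau$
is impossible unless $\mathrm{P}=\mathrm{NP}$. The order of growth is
therefore known, and the remaining question is the constant. To our knowledge,
no constant below $4$ has been proved, and the best previous ratio is
$\min\{4\tau,\frac34(\tau^2+\tau)\}$.

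The notion of removable stars comes from the recent algorithm of Gupta, Sohrabi, and
Tun\c{c}el~\cite{GST} for graphic TSP, which extends the removable pairings of
M\"omke and Svensson~\cite{MS}. They group edges into \emph{removable stars},
so that a subgraph is connected as soon as it keeps an edge of each star (and
all edges outside the stars). Parity correction may then delete edges, and it
pays a local reconnection cost wherever it would empty a star. A similar
local condition keeps our Eulerian multigraph connected after its shortcuts have
been prescribed. Our results are as follows.

\begin{enumerate}
\item We give a $\frac52\tau$-approximation for $\tau$-TSP and for its path
version with two prescribed ends.
\item We give a $\frac38(2\tau^2+\tau+1)$-approximation for $\tau$-TSP. This
is the better of our two bounds when $\tau<(17+\sqrt{217})/12\approx2.64$.
For squares of metrics, the same algorithm has ratio $15/4$.
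\end{enumerate}
Table~\ref{tab:results} compares these ratios with the earlier ones.

\begin{table}[t]
\small
\renewcommand{\arraystretch}{1.15}
\caption{Approximation ratios for $\tau$-TSP.}\label{tab:results}
\begin{tabular}{@{}lll@{}}
\toprule
Parameter & Earlier ratio & This paper\\
\midrule
$\tau=3/2$ & $2.8125$ \cite{Mom} & $2.625$\\
$\tau=2$ & $4.5$ \cite{Mom} & $4.125$\\
$\tau=3$ & $9$ \cite{Mom} & $7.5$\\
$\tau=4$ & $15$ \cite{Mom} & $10$\\
$\tau\ge13/3$ & $4\tau$ \cite{BC} & $2.5\,\tau$\\
\bottomrule
\end{tabular}
\end{table}

\section{An Overview of the Techniques}

\subsection{Square walks}
A \emph{visit} is an occurrence of a vertex in a walk. A \emph{square walk}
from $s$ to $t$ is an $s$--$t$ walk in which some visits are marked, so that
\begin{enumerate}
\item[(i)] each vertex of $V$ has exactly one marked visit;
\item[(ii)] the first and last visits are marked; and
\item[(iii)] no two consecutive visits are unmarked.
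\end{enumerate}
The marked visits list the vertices of a Hamiltonian $s$--$t$ path. Each edge
of this path replaces one or two edges of the walk. Under~\eqref{eq:tau}, the
path therefore costs at most $\tau$ times as much as the walk.

Fix distinct $s,t\in V$, and call the vertices of $I:=V\setminus\{s,t\}$
\emph{inner}. A \emph{fractional $s$--$t$ tour} is a vector $x\in[0,1]^E$ with
\begin{equation}\label{eq:path}
 x(\delta(s))=x(\delta(t))=1,\qquad x(\delta(v))=2\ \ (v\in I),\qquad
 x(\delta(W))\ge2\ \ (\varnothing\ne W\subseteq I).
\end{equation}
Every Hamiltonian $s$--$t$ path gives such a vector. Our main technical result
needs no triangle inequality.

\begin{theorem}[Cheap square walks]\label{thm:walk}
Let $c$ be any nonnegative edge costs, and let $x$ be a fractional $s$--$t$
tour. In polynomial time one can find a square walk from $s$ to $t$ that lies
in the support of $x$ and costs at most $\frac52c(x)$.
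\end{theorem}

\begin{theorem}[Linear ratio]\label{thm:main}
For every instance of $\tau$-TSP, a Hamiltonian cycle of cost at most
$\frac52\tau\cdot\LP$ can be found in deterministic polynomial time. For given
$s\ne t$, one can likewise find a Hamiltonian $s$--$t$ path whose cost is at
most $\frac52\tau$ times that of a cheapest fractional $s$--$t$ tour.
\end{theorem}

\subsection{Stars and parity correction}
We first order the vertices from $s$ to $t$ and give each inner vertex one
edge to its left and one edge to its right. These edges form two trees $L$ and
$R$ of total cost at most $2c(x)$. The edges reaching a vertex from the left
form its star.

Next we correct the parity of $L$, and assign every resulting edge to one of
its ends, its \emph{owner}. Each vertex owns at most two edges. Suppose that
an Euler trail traverses these two edges consecutively at every vertex that
owns two. Marking the visits that use owned edges then gives a square walk.
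This device, and the use of doubled paths below, come from the proofs of
Fleischner's theorem by Georgakopoulos~\cite{Geo} and by Alstrup,
Georgakopoulos, Rotenberg, and Thomassen~\cite{AGRT}.

The difficulty is that pairing the two owned edges at $u$ detaches them from
the other edges at $u$, which may disconnect the graph. The stars tell us
locally when this is harmless. If the star of $u$ has received an edge of $R$,
then $u$ may correct its parity with its own edge of $R$. The same holds if
$u$ is a leaf of $L$. Otherwise we pay for reconnection by doubling a path of
$L$ below $u$. If this path reaches a star that has received an edge of $R$,
we delete both copies of its last edge. Reconnection can start only where $L$
branches, so we always have a choice between at least two disjoint paths.
Its total cost is therefore at most $c(L)/2$.

The stars of~\cite{GST} come from a DFS tree, and the parity correction there
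is found by a $b$-matching computation. Our stars come from the vertex order,
and one sweep along this order suffices.

\subsection{Small values of $\tau$}
When $\tau$ is close to one, it pays to use a cheaper walk and allow shortcuts
of three edges. We use M\"omke's Eulerian multigraph, but choose the shortcuts
differently. An edge that is in the middle of a three-edge shortcut in one of
our solutions is not shortcut at all in another.

\begin{theorem}[Small $\tau$]\label{thm:small}
For every instance of $\tau$-TSP, a Hamiltonian cycle of cost at most
$\frac38(2\tau^2+\tau+1)\cdot\LP$ can be found in deterministic polynomial
time. If $c$ is the square of a metric, the cost is at most
$\frac{15}4\cdot\LP$.
\end{theorem}

\subsection{Outline}
Section~\ref{sec:stars} introduces the order and its stars.
Section~\ref{sec:alg} describes the algorithm \ALG{} and bounds its cost.
Section~\ref{sec:walk} turns its output into a square walk and proves
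Theorems~\ref{thm:walk} and~\ref{thm:main}. Section~\ref{sec:small} proves
Theorem~\ref{thm:small}. The order is constructed in Appendix~\ref{app:order}.

\section{Removable stars from a vertex order}\label{sec:stars}

\begin{definition}
A \emph{two-sided order} is a linear order on $V$, with $s$ first and $t$
last, together with vertices $\ell(v)<v<r(v)$ for each $v\in I$. We call
$e_v:=\ell(v)v$ the \emph{left edge} of $v$ and $f_v:=v\,r(v)$ its
\emph{right edge}, and put
\[
 L:=\{e_v:v\in I\},\qquad R:=\{f_v:v\in I\}.
\]
A left edge and a right edge with the same ends are regarded as two parallel
edges.
\end{definition}

The \emph{star} of a vertex $v\ne s$ consists of all edges $f_a$ with
$r(a)=v$, together with $e_v$ if $v\in I$. The stars are nonempty and
partition the edges of $L+R$. Any choice of one edge per star joins every
vertex other than $s$ to an earlier vertex, so it is a spanning tree. Thus the
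stars form a removable system in the sense of~\cite{GST}.

\begin{lemma}[A cheap order; Appendix~\ref{app:order}]\label{lem:order}
Given a fractional $s$--$t$ tour $x$, one can find in polynomial time a
two-sided order whose edges lie in the support of $x$ and satisfy
$c(L)+c(R)\le2c(x)$.
\end{lemma}

Reversing the order exchanges $s$ with $t$ and $L$ with $R$, and the reverse
of a square walk is a square walk. We may therefore assume that
\begin{equation}\label{eq:LR}
 c(L)\le c(R).
\end{equation}

To treat $s$ like the inner vertices, we add a vertex $s_0$ before $s$. We set
$\ell(s):=s_0$ and add the edge $e_s:=s_0s$, of cost zero, to $L$.

The \emph{children} of $u\in V$ are the vertices $v\in I$ with $\ell(v)=u$.
The first inner vertex is a child of $s$, and $t$ has no child. Call $u$
\emph{branching} if it has at least two children. For a child $v$ of a
branching vertex, let $P_v$ be the path in $L$ that starts with $e_v$ and
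continues downward for as long as the current vertex has exactly one child.
These paths are pairwise edge-disjoint.

For each $u\in V$ that has a child, we fix a \emph{preferred child} $h(u)$.
If $u$ is branching, $h(u)$ is a child $v$ minimizing $c(P_v)$. Otherwise it
is the only child. At a branching vertex, the preferred path costs at most
half as much as all the paths starting there. Hence
\begin{equation}\label{eq:half}
 \sum_{u\text{ branching}}c(P_{h(u)})\le\frac12c(L).
\end{equation}

\section{Parity correction using the \ALG{} algorithm}\label{sec:alg}

The algorithm builds a set $J$ consisting of right edges and second copies of
left edges. We say that $e_v$ is \emph{doubled} if its second copy $e_v'$
belongs to $J$. We say that $v$ is \emph{fed} if $J$ contains a right edge
from the star of $v$, that is, an edge $f_a$ with $r(a)=v$.

\medskip
\noindent\textbf{Algorithm \ALG.}
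\begin{enumerate}
\item Set $J:=\varnothing$.
\item Process the vertices $u\in V\setminus\{t\}$ from left to right. If the
degree of $u$ in $L+J$ is even, do nothing. If it is odd:
\begin{enumerate}
\item[(a)] if $u$ is fed or has no child, add $f_u$ to $J$;
\item[(b)] otherwise, add $e'_{h(u)}$ to $J$.
\end{enumerate}
\item Obtain $H$ from $L+J$ by deleting both $e_v$ and $e_v'$ whenever $v$ is
fed and $e_v$ is doubled. Return $H$.
\end{enumerate}
\medskip

The vertex $s$ has a child and is never fed, so the undefined edge $f_s$ is
never requested. The edge added for $u$ joins $u$ to a later vertex.
Consequently, whether $u$ is fed and whether $e_u$ is doubled are both settled
before $u$ is processed, and no edge at $u$ is added after its turn.

\begin{lemma}\label{lem:basic}
The output has the following properties.
\begin{enumerate}
\item[(i)] The vertices of odd degree in $H$ are $s_0$ and $t$. The degree of
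$s_0$ is one, and no vertex is isolated.
\item[(ii)] If $u$ is not fed and $f_u\in J$, then $u$ has no child and $e_u$
is not doubled. In particular, $e_u$ and $f_u$ are the only edges of $H$
at~$u$.
\item[(iii)] If $u\in V$ has exactly one child $v$ and $e_v$ is doubled, then
$e_u$ is doubled.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Step 2 makes the degree of every vertex of $V\setminus\{t\}$ even, and
Step 3 preserves parities. The edge $e_s$ is never doubled, so $s_0$ has
degree one. Hence $t$ has odd degree. Every $v\in V\setminus\{t\}$ either
keeps $e_v$ or is fed, and right edges are never deleted.

(ii) Rule (a) was applied although $u$ is not fed, so $u$ has no child. When
$u$ was processed, its only edges were $e_u$ and possibly $e_u'$. Its degree
was odd, so $e_u'$ was absent.

(iii) Rule (b) was applied at $u$, so $u$ is not fed. When $u$ was processed,
its edges were $e_u$, $e_v$, and possibly $e_u'$. Its degree was odd, so
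$e_u'$ was present.
\end{proof}

\begin{lemma}[Cost]\label{lem:cost}
We have $c(H)\le\frac32c(L)+c(R)$.
\end{lemma}

\begin{proof}
We claim that every doubled edge $e_v$ lies on $P_{h(w)}$ for some branching
vertex $w$. We use induction along the order. Let $u:=\ell(v)$, so $v=h(u)$.
If $u$ is branching, take $w=u$. Otherwise $v$ is the only child of $u$, and
$e_u$ is doubled by Lemma~\ref{lem:basic}(iii). By induction, $e_u$ lies on
some $P_{h(w)}$, and this path continues through $u$ along $e_v$.

By~\eqref{eq:half}, the second copies in $J$ cost at most $c(L)/2$. The other
edges of $J$ are distinct edges of $R$.
\end{proof}

\section{From the Eulerian graph to a square walk}\label{sec:walk}

\subsection{Owners and the split graph}
We assign an owner to each edge of $H$. A left edge $e_v$ is owned by $v$. An
edge of $J$ is owned by the vertex at whose turn it was added. Thus $f_u$ and
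$e'_{h(u)}$ are owned by $u$. A vertex owns at most two edges of $H$, namely
its left edge and one edge of $J$. The vertices $s_0$ and $t$ own none.

Call $u$ \emph{split} if it owns two edges of $H$. We form a multigraph
$\widehat H$ as follows. For every split vertex $u$, create a \emph{private
copy} $\hat u$, and move the ends at $u$ of its two owned edges to $\hat u$.
All other edge ends stay where they are. We call the vertices of
$V\cup\{s_0\}$ the \emph{base vertices} of $\widehat H$. The end of an edge
opposite to its owner is always a base vertex.

Every private copy has degree two. By Lemma~\ref{lem:basic}(i), the vertices
of odd degree in $\widehat H$ are $s_0$ and $t$. Some base vertices may now
be isolated.

\begin{lemma}[Connectivity]\label{lem:conn}
All edges of $\widehat H$ lie in one connected component.
\end{lemma}

\begin{proof}
We show that every nonisolated base vertex $w\ne s_0$ is joined by a path in
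$\widehat H$ to an earlier base vertex. That vertex is then nonisolated too,
so by induction $w$ is connected to $s_0$. This suffices, because every edge
has a base vertex as an end.

\smallskip\noindent
\textbf{Case 1: $w$ is fed.}
Let $f_a\in J$ with $r(a)=w$. If $a$ is not split, then $f_a$ joins $w$ to the
base vertex $a<w$. If $a$ is split, then $f_a$ and $e_a$ form a path from $w$
through $\hat a$ to the base vertex $\ell(a)<w$. This case includes $w=t$,
since all edges at $t$ are right edges.

\smallskip\noindent
\textbf{Case 2: $w$ is neither fed nor split.}
Then $e_w$ was not deleted, and it joins $w$ to the base vertex $\ell(w)<w$.

\smallskip\noindent
\textbf{Case 3: $w$ is split but not fed.}
If $w$ owned $f_w$, then Lemma~\ref{lem:basic}(ii) would make $w$ isolated in
$\widehat H$. Hence $w$ owns $e_w$ and $e'_{h(w)}$.

Put $u_{-1}:=\ell(w)$, $u_0:=w$, and $u_1:=h(w)$. We extend this sequence
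while maintaining that $e'_{u_i}$ belongs to $H$ for $i\ge1$. Since this edge
survived Step 3, the vertex $u_i$ is not fed, and $e_{u_i}$ also belongs to
$H$. If $u_i$ is not split, we stop. If $u_i$ is split, then its second owned
edge is not $f_{u_i}$, by Lemma~\ref{lem:basic}(ii), because $e_{u_i}$ is
doubled. That edge is therefore $e'_{h(u_i)}$, and we put $u_{i+1}:=h(u_i)$.

The sequence increases in the order, so it stops at some $u_k$ with $k\ge1$.
In $\widehat H$ we have the paths
\[
 u_{i-1}\;-\;\hat u_i\;-\;u_{i+1}\qquad(0\le i<k).
\]
They connect all base vertices $u_i$ of odd index to each other, and all those
of even index to each other. Since $u_k$ is not split, the edge $e_{u_k}$
joins the base vertices $u_{k-1}$ and $u_k$, which links the two classes.
Thus $w=u_0$ is connected to $u_{-1}<w$.
\end{proof}

\subsection{The resulting tour bound}

\begin{proof}[Proof of Theorem~\ref{thm:walk}]
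Compute the order of Lemma~\ref{lem:order}, arrange that~\eqref{eq:LR} holds,
and run \ALG{}. By Lemma~\ref{lem:conn}, the graph $\widehat H$ has an Euler
trail from $s_0$ to $t$. Identifying each $\hat u$ with $u$ turns it into an
Euler trail of $H$. This trail visits every vertex, by
Lemma~\ref{lem:basic}(i).

Mark the last visit of $t$. For each $u\in V\setminus\{t\}$, mark one visit as
follows.
\begin{itemize}
\item If $u$ owns two edges, mark the visit that came from $\hat u$.
\item If $u$ owns one edge, mark the visit of $u$ that uses this edge.
\item If $u$ owns no edge, mark any visit of $u$.
\end{itemize}
Every edge of the trail is incident with the marked visit of its owner. Hence
no two consecutive visits are unmarked. The first edge $e_s$ is owned by $s$,
so the first visit of $s$ is marked. Removing $e_s$ leaves a square walk from
$s$ to $t$. By Lemma~\ref{lem:cost}, inequality~\eqref{eq:LR}, and
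Lemma~\ref{lem:order}, its cost is
\[
 c(H)\le\frac32c(L)+c(R)\le\frac54\bigl(c(L)+c(R)\bigr)\le\frac52c(x).
 \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The cut constraints in~\eqref{eq:LP} and~\eqref{eq:path} can be separated by
minimum-cut computations, so both programs can be solved in polynomial time.
For paths, apply Theorem~\ref{thm:walk} to a cheapest fractional $s$--$t$
tour and skip the unmarked visits.

For cycles, let $x^*$ be optimal for~\eqref{eq:LP}. Replace an arbitrary
vertex $z$ by two copies $s$ and $t$, each with the same costs as $z$. Put
$x_{sv}:=x_{tv}:=x^*_{zv}/2$ and $x_{st}:=0$, and let $x$ agree with $x^*$
elsewhere. Then $x$ satisfies~\eqref{eq:path} and $c(x)=\LP$. Apply
Theorem~\ref{thm:walk} and identify $s$ and $t$ again. Skipping the unmarked
visits gives a Hamiltonian cycle. By~\eqref{eq:tau}, its cost is at most
$\frac52\tau\cdot\LP$.
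\end{proof}

Since the walk stays in the support of $x$, we also obtain a simultaneous
guarantee for length and bottleneck in metric instances.

\begin{corollary}
Let $c$ be a metric, and let $B$ be given. Suppose that some Hamiltonian cycle
$C$ uses only edges of cost at most $B$. In polynomial time one can find a
Hamiltonian cycle of cost at most $\frac52c(C)$ that uses only edges of cost
at most $2B$.
\end{corollary}

\begin{proof}
In the preceding proof, add the constraints $x_e=0$ for all $e$ with $c_e>B$.
Each edge of the resulting cycle replaces at most two edges of the support.
\end{proof}

\section{Small values of $\tau$}\label{sec:small}

\subsection{An Eulerian graph of maximum degree four}
The following construction is due to M\"omke~\cite{Mom}. We include a
derivation, because we need the bound relative to $\LP$ and a vertex of degree
two. It uses two known results.

The first is the theorem of Singh and Lau~\cite{SL}. If a point $y$ of the
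spanning tree polytope satisfies $y(\delta(v))\le2$ for all $v$, then a
spanning tree of maximum degree at most three and cost at most $c(y)$ can be
found in polynomial time.

The second is the description of degree-bounded joins that follows from the
work of Edmonds and Johnson~\cite{EJ}; see~\cite[Appendix~A]{GST}. Let
$O\subseteq V$ have even size. Let $\beta_v\ge0$ be integers that are odd
exactly for $v\in O$. The convex hull of the $O$-joins with degree at most
$\beta_v$ at each $v$ consists of the vectors $y\in[0,1]^E$ that satisfy
$y(\delta(v))\le\beta_v$ for all $v$ and
\begin{equation}\label{eq:blossom}
 y(\delta(W)\setminus F)+|F|-y(F)\ge1
 \qquad\bigl(W\subseteq V,\ F\subseteq\delta(W),\ |W\cap O|+|F|\text{ odd}\bigr).
\end{equation}
A cheapest such join can be found in polynomial time.

\begin{lemma}\label{lem:four}
In polynomial time one can find a connected spanning multigraph $K$ with
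$c(K)\le\frac32\LP$ in which every degree is two or four, and some degree is
two.
\end{lemma}

\begin{proof}
Let $x^*$ be optimal for~\eqref{eq:LP}. The vector $\frac{n-1}{n}x^*$ belongs
to the spanning tree polytope. We can therefore find a spanning tree $T$ of
maximum degree at most three with $c(T)\le\LP$. Let $O$ be its set of
odd-degree vertices. Put $\beta_v:=1$ for $v\in O$ and $\beta_v:=2$ otherwise.

The vector $y:=x^*/2$ has degree one at each vertex. Also
$\min\{y_e,1-y_e\}=x_e^*/2$, so the left side of~\eqref{eq:blossom} is at
least $x^*(\delta(W))/2\ge1$. (The parity condition excludes $W=\varnothing$
and $W=V$.) Thus we can find an $O$-join of cost at most $\LP/2$ that obeys
the degree bounds. Adding it to $T$ gives $K$. Every leaf of $T$ has degree
two in~$K$.
\end{proof}

\subsection{Four choices of shortcuts}

\begin{proof}[Proof of Theorem~\ref{thm:small}]
Let $p_0,p_1,\ldots,p_N$ be an Euler tour of $K$, where $p_0=p_N$ has degree
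two. We work with the positions $0,\ldots,N$, and identify the $i$-th edge of
the tour with the pair $\{i-1,i\}$. Let $M$ be the matching that pairs the two
positions of each vertex of degree four. For $j\in\{0,1\}$, let
\[
 M_j:=\bigl\{\{i-1,i\}:1\le i\le N,\ i\equiv j\pmod 2\bigr\}.
\]
Each $M_j$ is a matching, and each edge of the tour belongs to exactly one of
$M_0$ and $M_1$.

\smallskip\noindent
\textbf{The markings.}
Fix $j$. A union of two matchings is bipartite, so we can color the positions
with two colors such that each pair of $M\cup M_j$ receives both colors.
Choose one color. Mark the positions of this color, and also all positions not
covered by $M$. Each vertex then has exactly one marked position, except that
both $0$ and $N$ are marked. The marked positions define a Hamiltonian cycle.
The choices of $j$ and of the color give four cycles, and we return the
cheapest.

Each edge of $M_j$ has a marked end. Consequently, an edge of the Hamiltonian
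cycle replaces at most three edges of the tour. If it replaces three, then the
middle one is outside $M_j$, and the two outer ones are in $M_j$.

\smallskip\noindent
\textbf{The cost of a shortcut.}
Suppose that three consecutive edges have costs $c_1,c_2,c_3$.
Applying~\eqref{eq:tau} twice bounds the cost of their shortcut both by
$\tau c_1+\tau^2(c_2+c_3)$ and by $\tau^2(c_1+c_2)+\tau c_3$. It is therefore
at most
\[
 \tau^2c_2+\frac{\tau+\tau^2}{2}(c_1+c_3).
\]
Accordingly, we charge each edge of the tour its cost times a factor. The
factor is $1$ if both its ends are marked, and $\tau$ if it lies in a shortcut
of two edges. In a shortcut of three edges, the factor is $\tau^2$ for the
middle edge and $(\tau+\tau^2)/2$ for the outer edges.

\smallskip\noindent
\textbf{Averaging.}
Fix $j$ and average over the two colors. An edge of $M_j$ has factor at most
$(\tau+\tau^2)/2$ for both colors. Now consider an edge outside $M_j$. If its
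ends have the same color, then its factor is $1$ for that color and at most
$\tau^2$ for the other. If its ends have different colors, then it always has
a marked end. It then lies in no shortcut of three edges, so its factor is at
most $\tau\le(1+\tau^2)/2$. In both cases its average factor is at most
$(1+\tau^2)/2$.

Averaging also over $j$, every edge has factor at most
\[
 \frac12\left(\frac{\tau+\tau^2}{2}+\frac{1+\tau^2}{2}\right)
 =\frac{2\tau^2+\tau+1}{4}.
\]
Lemma~\ref{lem:four} now gives the first assertion.

If $c$ is the square of a metric, the Cauchy--Schwarz inequality allows us to
use the factor $k$ for every edge in a shortcut of $k$ edges. An edge of $M_j$
then has factor at most $3$, and an edge outside $M_j$ has average factor at
most $2$. The cheapest of the four cycles costs at most
$\frac52c(K)\le\frac{15}4\LP$.
\end{proof}

\section{Discussion}

We have shown that the constant $4$ in the linear bound for $\tau$-TSP can be
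lowered to $5/2$. We have not determined the best constant. Ours is the
product of a factor $2$ for the two-sided order and a factor $5/4$ for parity
correction and reconnection. If every two-sided order admitted an efficiently
computable square walk of cost at most $c(L)+c(R)$, the ratio would drop to
$2\tau$. We do not know whether this holds.

Apart from the cost estimates, Sections~\ref{sec:alg} and~\ref{sec:walk} apply
to any two-sided order. A $2$-connected graph has such an order for every pair
$s,t$, given by an $st$-numbering. The argument therefore also gives a short
proof of the known fact~\cite{CHJKN} that the square of a $2$-connected graph
has a Hamiltonian path between any two vertices.

\appendix

\section{Constructing the two-sided order}\label{app:order}

Lemma~\ref{lem:order} combines two known ideas. The first is to approximate
undirected vertex connectivity by a rooted directed problem, as Khuller and
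Raghavachari~\cite{KR} do. The second is the directed form of $st$-numbering;
see Whitty~\cite{Whi} and Cheriyan and Reif~\cite{CR}. We give the details in
the form we need.

\subsection{A cheap rooted digraph}

\begin{theorem}[Frank--Tardos~\cite{FT}; see also~\cite{Fra}]\label{thm:FT}
Let $D$ be a digraph, possibly with parallel arcs, with a root $o$ and
nonnegative arc costs. Let $y$ assign a value in $[0,1]$ to each arc. Suppose
that for every nonempty vertex set $W$ not containing $o$:
\begin{enumerate}
\item[(i)] the arcs entering $W$ have total value at least $2$; and
\item[(ii)] for every vertex $p\notin W\cup\{o\}$, the arcs entering $W$ from
vertices other than $p$ have total value at least $1$.
\end{enumerate}
Then one can find in polynomial time a subgraph of cost at most $c(y)$ that
contains two internally disjoint paths from $o$ to every other vertex.
\end{theorem}

\begin{lemma}\label{lem:digraph}
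Given a fractional $s$--$t$ tour $x$, one can find in polynomial time a
digraph $D'$ on $V$, of cost at most $2c(x)$, whose arcs are orientations of
edges in the support of $x$ and which has the following property.
\begin{enumerate}
\item[$(*)$] For every nonempty $W\subseteq I$ and every $p\in V\setminus W$,
some arc enters $W$ from a vertex other than $p$.
\end{enumerate}
\end{lemma}

\begin{proof}
For each $v\in I$ and each support edge $pv$, create an arc $(p,v)$ with cost
$c(p,v)$ and value $x_{pv}$. Add a root $o$ with two parallel arcs to $s$ and
two parallel arcs to $t$, each of cost zero and value one. The resulting
vector $y$ satisfies $c(y)\le2c(x)$.

If $W$ contains $s$ or $t$, the arcs from $o$ give both conditions of
Theorem~\ref{thm:FT}. Let $W\subseteq I$. Condition (i) is
$x(\delta(W))\ge2$. For condition (ii), let $a$ be the total $x$-value of the
edges between $p$ and $W$. We must show that $x(\delta(W))-a\ge1$. If
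$p\in\{s,t\}$, this follows from $a\le1$. If $p\in I$, then
\[
 2\le x\bigl(\delta(W\cup\{p\})\bigr)=x(\delta(W))+2-2a.
\]
Hence $a\le x(\delta(W))/2$, and again $x(\delta(W))-a\ge1$.

Apply Theorem~\ref{thm:FT} and delete $o$ to obtain $D'$. To check $(*)$, take
$v\in W$. One of the two paths from $o$ to $v$ avoids $p$. Its first arc into
$W$ does not start at $o$, because $W\subseteq I$. This arc belongs to $D'$.
\end{proof}

\subsection{Ordering the vertices}

\begin{proof}[Proof of Lemma~\ref{lem:order}]
Take $D'$ from Lemma~\ref{lem:digraph}. We build the order from left to right.
Let $A$ be the set of vertices already placed, starting with $A=\{s\}$. We
maintain that every vertex outside $A$ is reachable from $t$ in $D'-A$. This
holds initially. Otherwise the unreachable vertices would form a subset of $I$
entered only from $s$, contrary to $(*)$.

Suppose that $B:=I\setminus A$ is nonempty. Call $v\in B$ a \emph{candidate}
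if some arc goes from $A$ to $v$. A candidate exists, by $(*)$ with $W=B$ and
$p=t$. For a candidate $v$, let $U(v)$ be the set of vertices of
$B\setminus\{v\}$ that are not reachable from $t$ in $D'-A-v$. Choose a
candidate $v$ minimizing $|U(v)|$.

We claim that $U(v)=\varnothing$. Suppose not. Every arc entering $U(v)$
starts in $A\cup\{v\}$. By $(*)$ with $W=U(v)$ and $p=v$, the set $U(v)$
contains a candidate $w$. Every path from $t$ to $w$ in $D'-A$ passes through
$v$, and such a path exists. Its initial part reaches $v$ without using $w$,
so $v\notin U(w)$. Moreover, a path from $t$ in $D'-A$ that avoids $v$ also
avoids $w$. It follows that $U(w)\subseteq U(v)\setminus\{w\}$, which
contradicts the choice of $v$.

Place $v$ next. Let $\ell(v)$ be the tail of an arc from $A$ to $v$. Let
$r(v)$ be the predecessor of $v$ on a path from $t$ in $D'-A$. Then $\ell(v)$
has already been placed, and $r(v)$ will be placed later. Since
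$U(v)=\varnothing$, the invariant holds for $A\cup\{v\}$. When $B$ is empty,
place $t$ last.

The arcs $(\ell(v),v)$ and $(r(v),v)$, for $v\in I$, are distinct arcs of
$D'$. Therefore $c(L)+c(R)\le c(D')\le2c(x)$.
\end{proof}

\end{document}
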